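\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ShST}{\mathrm{ShST}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eh}{\widehat{\varepsilon}}
\newcommand{\ph}{\widehat{\varphi}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Shifted tableau crystals beyond finite type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The `doubled crystals' of Gillespie, Levinson and Purbhoo on shifted tableaux are characterized by local axioms modeled on those of Stembridge. Stembridge's axioms apply to every simply-laced diagram, and we determine what the doubled axioms give in the same generality. They depend on an orientation, so the input is a quiver. We show that nontrivial solutions exist only for oriented paths, oriented cycles and the transitive triangle. For paths, every connected solution is a shifted tableau crystal, with no global finiteness or weight hypothesis. For cycles, we extend the operators to periodic tableaux and obtain one crystal for each dominant weight of $\widehat{\mathfrak{sl}}_n$. We compute their characters and prove that there are no other highest-weight solutions. Finally, we show that no self-dual change of the merge axioms yields a theory in type $D_4$.
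\end{abstract}

\section{Introduction}

Kashiwara \cite{Kas} attached a colored directed graph, its crystal, to each integrable highest-weight module $L(\Lambda)$ of a symmetrizable Kac--Moody algebra. For simply-laced diagrams, Stembridge \cite{Ste} showed that these graphs can be recognized two colors at a time. A single short list of axioms, extracted from type $A_2$, thus governs types A, D and E, their affine extensions, and the indefinite simply-laced types.

In finite type A the vertices of a crystal are semistandard tableaux. In affine type A one can use periodic tableaux instead, which are also known as cylindric partitions or affine Gelfand--Tsetlin patterns \cite{FFNR,GK,Tin}.

\subsection{Doubled crystals; results of this paper}

Gillespie, Levinson and Purbhoo \cite{GLP18,GLP20} defined two families of lowering operators $F_i,F_i'$ on the set $\ShST(\lambda/\mu,n)$ of shifted semistandard tableaux. They proved that every connected component has a unique highest-weight element, that this element is a Littlewood--Richardson tableau, and that the component is a copy of some $\ShST(\nu,n)$. They also proved that a finite, connected, $\Z^n$-weighted graph with the correct two-colored components is of this form. Explicit axioms for those components are stated in \cite{GLP18} and proved by Gillespie and Levinson \cite{GL}.

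All of this concerns the diagram $A_{n-1}$. We treat arbitrary simply-laced diagrams. The axioms are not symmetric in two adjacent colors, so the diagram has to be oriented. Throughout, $\Gamma$ is a finite connected quiver with at least two vertices, no loops, and at most one arrow between any two vertices. We call its vertices \defn{colors}.

\begin{definition}\label{def:crystal}
A \defn{$\Gamma$-crystal} is a directed graph $G$, with edges labeled $i$ or $i'$ for colors $i$, whose $\{i,j\}$-connected components satisfy the following for all $i\ne j$.
\begin{itemize}
\item[(D1)] If $i\to j$, each is isomorphic to some $\ShST(\lambda,3)$, with $i,j$ in the roles of $1,2$.
\item[(D2)] If $i,j$ are not adjacent, each is isomorphic to some $\ShST(\lambda,2)\times\ShST(\mu,2)$.
\end{itemize}
A \defn{highest-weight element} is a vertex with no incoming edge.
\end{definition}

By the case $n=3$ of \cite{GL}, condition (D1) says that the component is finite and satisfies the axioms of \cite{GLP18} for some choice of weights. We do not assume that $G$ itself is finite, acyclic or weighted. Our main result is the following classification.

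\begin{theorem}\label{thm:main}
A connected $\Gamma$-crystal $G$ with more than one vertex exists if and only if $\Gamma$ is an oriented path, an oriented cycle, or the transitive triangle.
\begin{itemize}
\item[(i)] If $\Gamma$ is the path $1\to\cdots\to n-1$, then $G\cong\ShST(\lambda,n)$ for a strict partition $\lambda$.
\item[(ii)] If $\Gamma$ is the oriented $n$-cycle and $G$ has a highest-weight element, then $G$ is isomorphic to exactly one of the graphs $\D(\Lambda)$ of Theorem \ref{thm:affine}.
\item[(iii)] If $\Gamma$ is the transitive triangle, then $G$ has no highest-weight element, and all its two-colored components are copies of $\ShST((3,2,1),3)$.
\end{itemize}
\end{theorem}

Part (i) contains the uniqueness theorem of \cite{GLP20} and removes its finiteness and weight hypotheses. The graphs in part (ii) are new. Let $n\ge3$, and let $\Lambda_i$, $\alpha_i$ $(i\in\Z/n)$ be the fundamental weights and simple roots of $\widehat{\mathfrak{sl}}_n$. Put $\rho=\sum\Lambda_i$ and $\delta=\sum\alpha_i$. For $\Lambda=\sum m_i\Lambda_i$ with integers $m_i\geq0$, we define in Section \ref{sec:periodic} a set $\PT(\Lambda)$ of periodic tableaux with primed and unprimed entries.

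\begin{theorem}\label{thm:affine}
The operators $F_i,F_i'$ $(i\in\Z/n)$ make $\PT(\Lambda)$ a crystal for the oriented $n$-cycle.
\begin{itemize}
\item[(i)] Its highest-weight elements are explicit tableaux $T_\pi$, one for each partition $\pi$, of weight $\Lambda+\rho-|\pi|\delta$.
\item[(ii)] Each component contains exactly one $T_\pi$, and is isomorphic to the component $\D(\Lambda)$ of $T_\varnothing$.
\item[(iii)] The character of $\D(\Lambda)$ is
\[\ch\D(\Lambda)=\ch L(\Lambda)\cdot\ch L(\rho)\cdot\prod_{k\ge1}(1+e^{-k\delta}).\]
\end{itemize}
\end{theorem}

When $\lambda$ has $n$ parts, the character of $\ShST(\lambda,n)$ is the Schur $P$-polynomial, and
\begin{equation}\label{eq:P}
P_\lambda(x_1,\dots,x_n)=s_{\lambda-(n-1,\dots,0)}\,s_{(n-1,\dots,0)}
\end{equation}
by \cite[III.8]{Mac}. Part (iii) is the affine form of this identity. Its last factor has no finite counterpart.

Theorem \ref{thm:main} rules out types D and E, and one might hope to rescue them by changing the merge axioms. Our last result, Theorem \ref{thm:D4}, shows that this fails already for $D_4$, as long as one keeps the strings, the rank two characters, the commutation of the primed operators and the duality axiom.

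\subsection{Related and future work}

The idea of trying other simply-laced types appears in a remark left as a comment in the arXiv source of \cite{GLP20}. We know of no results on it. Later work, such as the cactus group action of Rodrigues \cite{Rod}, stays in finite type A. So does the characterization of the different, queer, crystals in \cite{GHPS}.

Our periodic tableaux are a primed version of those of Tingley \cite{Tin} and Feigin--Finkelberg--Negut--Rybnikov \cite{FFNR}. Their highest-weight elements are found as for periodic multisegments \cite{LTV}. The induction in Proposition \ref{prop:unique} follows \cite{GLP20,Ste}.

We leave two things open. An oriented cycle also has crystals without a highest-weight element, the simplest being a directed $n$-cycle with all edges doubled, and we do not classify these. We also do not treat diagrams with multiple edges, for which no rank two axioms have been proposed.

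\section{Background: shifted tableaux and doubled strings}

The letters $j'$ and $j$ have \defn{value} $j$ and are ordered by $\cdots<1'<1<2'<2<\cdots$. A filling is \defn{semistandard} if its rows and columns weakly increase, no primed letter repeats in a row, and no unprimed letter repeats in a column. We read rows from bottom to top, each from left to right. The set $\ShST(\lambda/\mu,n)$ consists of the semistandard fillings of the shifted shape $\lambda/\mu$, with values in $1,\dots,n$, in which the first letter of each value is unprimed. When an operator is applied, such a first letter may be regarded as primed or unprimed.

\subsection{The operators}

The operators of color $i$ act on the subword of values $i,i+1$, which we rename $1,2$. Its \defn{lattice walk} starts at the origin. On the axes, $1,1'$ step east and $2,2'$ step north. Off the axes, $1',2,1,2'$ step east, north, south and west respectively. A substring is \defn{critical} if it appears in the table below, where $(x,y)$ is the position of the walk just before it.
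\[
\begin{array}{c|l|l|l}
\text{Type}&\text{Substring}&\text{Position}&\text{Replacement}\\\hline
\text{1F}&1(1')^*2'& y=0,\ \text{ or }\ y=1,\ x\ge1&2'(1')^*2\\
\text{2F}&1(2)^*1'& x=0,\ \text{ or }\ x=1,\ y\ge1&2'(2)^*1\\
\text{3F}&1&y=0&2\\
\text{4F}&1'&x=0&2'\\
\text{5F}&1\text{ or }2'&x=1,\ y\ge1&\text{undefined}
\end{array}
\]
The operator $F$ replaces the critical substring that starts last, taking the longest in a tie. It is undefined if that substring has type 5F or does not exist. The operator $E$ is defined in the same way after exchanging $1\leftrightarrow2'$, $1'\leftrightarrow2$ and $x\leftrightarrow y$.

To \defn{standardize} a word, number its letters in increasing order, taking equal unprimed letters from left to right and equal primed letters from right to left. The operator $F'$ (resp.\ $E'$) returns the unique word, if there is one, with the same standardization and one more (resp.\ one fewer) letter of value $2$.

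\subsection{Strings and known results}

An $\{i\}$-connected component is an \defn{$i$-string}. The string $\ShST((a),2)$, for $a\geq0$, is \defn{collapsed}: it is a path of length $a$ on which $F=F'$. The string $\ShST((a,c),2)$, for $a>c>0$, is \defn{separated}. It has an upper and a lower \defn{rail}, each a path of $a-c-1$ unprimed edges, and a primed edge or \defn{rung} from each upper vertex to the corresponding lower one.

In an abstract crystal we write $f_i,f_i'$ for the lowering operators and $e_i,e_i'$ for their inverses. Let $\varepsilon_i,\varphi_i$ be the distances to the top and bottom of the $i$-string. A vertex is \defn{$J$-highest} if $\varepsilon_i=0$ for all $i\in J$. On a separated string, let $\eh_i,\ph_i$ be the distances to the top and bottom of the rail. Let $b_i$ be $0$ on the upper rail and $1$ on the lower, and let $\tau_i$ exchange the two ends of each rung. Thus $\varepsilon_i=\eh_i+b_i$ and $\varphi_i=\ph_i+1-b_i$.

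\begin{theorem}[\cite{GL,GLP18,GLP20}]\label{thm:known}
The operators preserve $\ShST(\lambda/\mu,n)$, and $E_i,E_i'$ are the partial inverses of $F_i,F_i'$. Moreover:
\begin{itemize}
\item[(a)] Every component is isomorphic to some $\ShST(\nu,n)$. The latter is connected, and its only highest-weight element is the tableau with $r$ throughout row $r$.
\item[(b)] The $i$-th lattice walk ends at $(\varphi_i,\varepsilon_i)$. A tableau is the top (resp.\ bottom) of a collapsed $i$-string if and only if it has no letter of value $i+1$ (resp.\ $i$).
\item[(c)] Along an edge of color $i\pm1$, the pair $(\varepsilon_i,\varphi_i)$ changes by $(0,1)$ or $(-1,0)$.
\item[(d)] If $F_1'T$ and $F_2T$ are defined and $F_2T\ne F_2'T$, then $F_1'F_2T$ and $F_2F_1'T$ are defined and equal.
\item[(e)] The graph $\ShST(\lambda,n)$ is \defn{self-dual}: reversing its edges and exchanging colors $i\leftrightarrow n-i$ gives an isomorphic graph.
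\end{itemize}
\end{theorem}

The letters with values in an interval form a skew tableau. So by (a), $\ShST(\lambda/\mu,n)$ is a crystal for the path $1\to\cdots\to n-1$.

\subsection{Tails}

A \defn{tail} is a string in $1',1,2',2$ that begins with $1$ or $2'$. Its \defn{pivot} is its last letter equal to $1$ or $2'$.

\begin{lemma}\label{lem:tail}
Let $u$ be a tail and $X\in\{E,F,E',F'\}$. Either $X(2^s1^su)$ is undefined for all $s\ge1$, or there is a tail $Xu$ with $X(2^s1^su)=2^s1^s(Xu)$ for all $s\ge1$. Exactly one of $E',F'$ is defined on $u$, and it toggles the pivot between $1$ and $2'$.
\end{lemma}

\begin{proof}
For every $s$, the walk of $2^s1^s$ ends at $(1,1)$. So the first letter of $u$ is critical of type 5, for both $F$ and $E$. The last critical substring therefore lies in $u$ and does not depend on $s$. If it contains the first letter of $u$ and is replaced, it has type 1 or 2, and the replacement again begins with $1$ or $2'$.

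As a $1$, the pivot is the largest letter of value $1$ in the standardization. As a $2'$, it is the smallest letter of value $2$. So toggling it preserves the standardization. The other primed operator would have to change the value of a letter to the left of the pivot, and this would reverse the order of that letter and the pivot.
\end{proof}

Suppose that $\lambda/\mu$ has $n$ diagonal cells, and number their rows $1,\dots,n$. Values increase strictly along the diagonal, so row $r$ of any $T\in\ShST(\lambda/\mu,n)$ begins with $r$. Say row $i+1$ contains $s$ letters $i+1$. The $s$ cells above them contain $i$ or $(i+1)'$, and only the last of these can be primed. Hence:
\begin{equation}\label{eq:form}
\parbox{.85\linewidth}{the $i$-th subword of $T$ is $2^s1^su$, where $u$ is a tail that starts directly above the last $i+1$ of row $i+1$.}
\end{equation}

In particular, if $\lambda$ has three parts, then adding one $r$ at the start of each row $r$ is a bijection $\ShST(\lambda,3)\to\ShST(\lambda+(1,1,1),3)$. It preserves tails, so it is an isomorphism. We call this graph $K(p,q)$, where $p=\lambda_1-\lambda_2-1$ and $q=\lambda_2-\lambda_3-1$, and compute in it with $\lambda_3=1$. All its strings are separated, and $(\ph_1,\ph_2)=(p,q)$ at its top.

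\section{The operators on periodic tableaux}\label{sec:periodic}

Fix $n\ge3$ and $\Lambda=\sum m_i\Lambda_i$, and put $m=\sum m_i$. Choose integers $\mu_r$ $(r\in\Z)$ with $\mu_r-\mu_{r+1}=m_r$. The \defn{diagram} of $\Lambda$ consists of the cells $(r,c)\in\Z^2$ with $c\le\mu_r$. One may picture it as a shifted shape whose diagonal lies infinitely far to the left.

\subsection{Definitions}

\begin{definition}
A \defn{periodic tableau} $T\in\PT(\Lambda)$ is a semistandard filling of the diagram by letters $j',j$ $(j\in\Z)$ such that
\begin{itemize}
\item all but finitely many entries of row $r$ equal $r$, and
\item $T(r+n,c-m)=T(r,c)+n$, where adding $n$ preserves primes.
\end{itemize}
\end{definition}

Put $z_i=e^{-\alpha_i}$, and define $x_j$ $(j\in\Z)$ by $x_0=1$ and $x_{j+1}=z_jx_j$. An entry of value $j$ in row $r$ contributes the monomial $x_j/x_r=z_r\cdots z_{j-1}$. Let $z^T$ be the product of the contributions over one period. The \defn{weight} of $T$ is given by $e^{\mathrm{wt}(T)}=e^{\Lambda+\rho}z^T$.

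Each value $j$ occurs in finitely many rows, the lowest being row $j$. The \defn{$i$-th tail} of $T$ is the reading word of its letters of values $i,i+1$, starting directly above the last $i+1$ of row $i+1$. We define $E_i,F_i,E_i',F_i'$ on $T$ by acting on this tail as in Lemma \ref{lem:tail} and repeating the change periodically. A lowering operator of color $i$ changes one value per period, and so multiplies $z^T$ by $z_i$.

\begin{example}
Let $n=3$ and $\Lambda=0$. We show rows $0,1,2$. For $i=1$ the tail on the left is $121'$, which is critical of type 2F.
\[
\begin{array}{llll}\cdots&0&0&1'\\\cdots&1&1&2\\\cdots&2&2&3\end{array}
\quad\xrightarrow{\ F_1\ }\quad
\begin{array}{llll}\cdots&0&0&1\\\cdots&1&2'&2\\\cdots&2&2&3\end{array}
\]
\end{example}

\begin{proposition}\label{prop:PT}
The operators preserve $\PT(\Lambda)$ and make it a crystal for the cycle with arrows $i\to i+1$. All strings are separated, and the walk of the $i$-th tail, started at $(1,1)$, ends at $(\varphi_i,\varepsilon_i)$.
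\end{proposition}

\begin{proof}
Fix $T$, and let $R$ be the set of cells with values in $1,\dots,n$. It is infinite to the left in rows $1,\dots,n$, and has finitely many other cells. For large $N$, deleting the cells $(r,c)$ with $c<r-N$ leaves a shifted skew shape $\theta$ with $n$ diagonal cells, and $T$ restricts to an element of $\ShST(\theta,n)$.

Conversely, row $r$ of any element of $\ShST(\theta,n)$ begins with $r$, for $1\le r\le n$. Extend these rows to the left by copies of $r$, and repeat the result periodically on the translates of $R$. The filling is semistandard within each translate. It is semistandard across translates because each keeps its interval of values. So we obtain an injection $\ShST(\theta,n)\to\PT(\Lambda)$ whose image contains $T$. By \eqref{eq:form} and Lemma \ref{lem:tail}, it commutes with all operators of colors $1,\dots,n-1$.

The same holds for any $n$ consecutive values. Since $n\ge3$, any two colors lie in one of the resulting paths, and the proposition follows from Theorem \ref{thm:known}.
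\end{proof}

\subsection{Highest-weight elements}

For a partition $\pi$, let $T_\pi$ have the unprimed entry $r+\pi_t$ in the $t$-th cell from the right of row $r$. The cell below it, if any, contains $r+1+\pi_{t-m_r}>r+\pi_t$. So $T_\pi\in\PT(\Lambda)$, and $z^{T_\pi}=e^{-|\pi|\delta}$.

\begin{proposition}\label{prop:hw}
The highest-weight elements of $\PT(\Lambda)$ are the $T_\pi$, and $\varphi_i(T_\pi)=m_i+1$.
\end{proposition}

\begin{proof}
For $d\ge1$, let $a_{d,j}$ and $p_{d,j}$ count the letters $j$ and $j'$ in row $j-d$ of $T$. These numbers are periodic in $j$. The $i$-th tail has the form $1^sB_1B_2\cdots$, where
\[B_d=(2')^{p_{d,i+1}}\,2^{a_{d,i+1}}\,(1')^{p_{d,i}}\,1^{a_{d,i}}.\]
Suppose that all $n$ walks are on the $x$-axis after $B_d$. If $T$ is highest-weight, this holds for large $d$. Let $y_i$ be the height of the $i$-th walk before $B_d$. A letter $2'$ does not lower the height and leaves it positive. A $2$ raises it by one, a $1'$ preserves it, and a $1$ lowers it by at most one. Therefore
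\[a_{d,i}\ \ge\ \max(y_i,p_{d,i+1})+a_{d,i+1}.\]
Summing over $i\in\Z/n$ shows that all $y_i$ and $p_{d,i}$ vanish, and then that $a_{d,i}$ is a number $a_d$ independent of $i$. By downward induction this holds for all $d$. So $T=T_\pi$, where $\pi$ has $a_d$ parts equal to $d$.

Conversely, the $i$-th tail of $T_\pi$ is $1^{m_i+1}2^{a_1}1^{a_1}2^{a_2}1^{a_2}\cdots$, and its walk ends at $(m_i+1,0)$.
\end{proof}

\subsection{The generating function}

A periodic tableau without primes has entries $r+\pi^{(r)}_t$, for partitions $\pi^{(r)}$ $(r\in\Z/n)$ subject to $\pi^{(r)}_{t+m_r}\le\pi^{(r+1)}_t$. These are cylindric partitions. By \cite{Tin} (see also \cite{FFNR}), they index a weight basis of the irreducible $\widehat{\mathfrak{gl}}_n$-module of highest weight $\Lambda$; that is,
\begin{equation}\label{eq:cyl}
\sum_{T\text{ unprimed}}z^T=e^{-\Lambda}\ch L(\Lambda)\prod_{k\ge1}(1-e^{-k\delta})^{-1}.
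\end{equation}
For $\Lambda=0$ the formula is immediate, since all the $\pi^{(r)}$ are then equal.

We remove the primes by repeated use of Haiman's conversion \cite{Hai}. Similar exchanges appear in Hamel and King's proof of \eqref{eq:P} \cite{HK} and in the enumeration of steep tilings \cite{BCC}.

\begin{proposition}\label{prop:gf}
We have
\[\sum_{T\in\PT(\Lambda)}z^T=\prod_{j=1}^n\prod_{d\ge1}(1+z_jz_{j+1}\cdots z_{j+d-1})\cdot\sum_{T\text{ unprimed}}z^T.\]
\end{proposition}

\begin{proof}
For $s\ge0$, let $Z_s$ be the generating function of $\PT(\Lambda)$ in which a letter $j$ in row $r$ contributes $x_j/x_r$, and a letter $j'$ contributes $x_{j+s}/x_r$. Then $Z_0$ is the left side, and $Z_s$ tends to the unprimed sum as $s\to\infty$. It suffices to show that
\begin{equation}\label{eq:step}
Z_s=Z_{s+1}\prod_{j=1}^n(1+x_{j+s+1}/x_j).
\end{equation}

A \emph{ribbon filling} is a filling of the diagram by integers, with the same periodicity and boundary condition as a periodic tableau, weakly increasing rows and columns, and no constant $2\times2$ block. The cells labeled $j$ form finitely many ribbons, which we traverse from southwest to northeast. One of them begins with the infinite part of row $j$, and the others are finite.

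There are two maps from $\PT(\Lambda)$ to ribbon fillings. The first gives the label $j$ to the letters $j$ and $(j+1)'$. In its fibers, a cell of a ribbon holds $j$ if the step leaving it is horizontal, and $(j+1)'$ if that step is vertical. The last cell is free. The second map gives the label $j$ to the letters $j'$ and $j$. In its fibers, a cell holds $j$ or $j'$ according to whether the step entering it is horizontal or vertical. The first cell, if there is one, is free.

Compute $Z_s$ with the first map and $Z_{s+1}$ with the second. In both cases, on a ribbon labeled $j$, an unprimed letter has numerator $X=x_j$ and a primed letter has numerator $Y=x_{j+s+1}$. The denominators depend only on the cells. A finite ribbon with $h$ horizontal and $v$ vertical steps gives $X^hY^v(X+Y)$ both times. From the infinite ribbon, discard the cells far to the left, which contribute $1$. What remains gives $X^hY^v(X+Y)$ in $Z_s$ and $X^{h+1}Y^v$ in $Z_{s+1}$. The labels $j=1,\dots,n$ make up one period, so \eqref{eq:step} follows.
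\end{proof}

\section{Doubled crystal structure: paths and cycles}

The \defn{degree} of a directed path is the monomial $\prod z_i^{\gamma_i}$, where $\gamma_i$ counts its edges of color $i$. In a two-colored component, every vertex can be reached from the unique top, and all paths to it have the same degree.

\begin{proposition}\label{prop:unique}
Let $G$ be a connected $\Gamma$-crystal with a highest-weight element $v$.
\begin{itemize}
\item[(a)] Every vertex can be reached from $v$ by a directed path, and all such paths have the same degree. In particular $v$ is the only highest-weight element.
\item[(b)] The isomorphism types of the strings through $v$ determine $G$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $L_\gamma$ be the set of endpoints of paths of degree $\gamma$ from $v$. We claim that if $x\in L_\gamma$ and $x'\to x$ is an edge of color $i$, then $x'\in L_{\gamma/z_i}$. Use induction on the total degree of $\gamma$; the claim is vacuous for $\gamma=1$. Let $y\to x$ be the last edge of a path of degree $\gamma$, and let $K$ be a two-colored component containing both edges. Let $h$ be its top, and let $\gamma'$ be the degree of $x$ in $K$. Applying the inductive hypothesis along a path from $h$ to $y$ gives $h\in L_{\gamma/\gamma'}$. There is a path of degree $\gamma'/z_i$ from $h$ to $x'$, and the claim follows.

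So the union of the $L_\gamma$ is closed under all the operators, and equals $G$. If $x\in L_\gamma\cap L_{\gamma'}$, the claim gives $v\in L_{\gamma/\gamma'}$, whence $\gamma=\gamma'$.

(b) A two-colored component is determined by the two strings through its top. For (D2) this is clear. For $\ShST(\lambda,3)$, the strings determine $\lambda_1-\lambda_2$, $\lambda_2-\lambda_3$ and whether $\lambda_3>0$, and if $\lambda_3>0$ the graph is $K(p,q)$.

Let $(\tilde G,\tilde v)$ have the same strings at $\tilde v$. Write $G_d$ for the set of vertices of total degree at most $d$. Suppose we have an isomorphism $\phi:G_d\to\tilde G_d$ such that, for each color, $x$ and $\phi(x)$ occupy the same position in isomorphic strings. This holds for $d=0$. If a two-colored component $K$ meets $G_d$, its top $h$ lies in $G_d$. Then $\phi(h)$ is the top of a component $\tilde K$ with the same strings at its top. So there is an isomorphism $\psi_K:K\to\tilde K$, and it agrees with $\phi$ on $K\cap G_d$.

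For $x$ of total degree $d$ and a lowering operator $f$ defined at $x$, put $\phi(fx)=f\phi(x)$. Any two edges into the same vertex lie in a common $K$, and both give the value $\psi_K(fx)$. So $\phi$ is well defined. Exchanging $G$ and $\tilde G$ gives its inverse. Finally, letting the second color of $K$ vary shows that $fx$ and $\phi(fx)$ occupy the same position in isomorphic strings of every color.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Propositions \ref{prop:PT} and \ref{prop:hw} give the first assertion and (i). Raising operators lower the degree of $z^T$, so every component has a highest-weight element. The $i$-string through $T_\pi$ is separated with rails of length $m_i$, for every $\pi$. So (ii) follows from Proposition \ref{prop:unique}.

By (i) and (ii), $\ch\PT(\Lambda)=\ch\D(\Lambda)\prod_k(1-e^{-k\delta})^{-1}$. Comparing with \eqref{eq:cyl} and Proposition \ref{prop:gf}, we get
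\[\ch\D(\Lambda)=\ch L(\Lambda)\cdot e^\rho\prod_{j=1}^n\prod_{d\ge1}\bigl(1+e^{-(\alpha_j+\cdots+\alpha_{j+d-1})}\bigr).\]
The sums $\alpha_j+\cdots+\alpha_{j+d-1}$ list each positive real root once and each $k\delta$ exactly $n$ times. The Weyl--Kac formula \cite[Ch.~10]{Kac} gives $\ch L(\rho)=e^\rho\prod_{\alpha>0}(1+e^{-\alpha})^{\mathrm{mult}\,\alpha}$, and $k\delta$ has multiplicity $n-1$. This proves (iii).
\end{proof}

\begin{example}
For $n=3$ and $\Lambda=0$ there are eight tableaux of weight $\rho-\delta$, obtained by ending each row $r$ with $r+1$ or $(r+1)'$. One is $T_{(1)}$ and the other seven lie in $\D(0)$. The same weight has multiplicity six in $L(\rho)$.
\end{example}

For paths, a highest-weight element exists automatically. Let $\mathsf e_i$ send a vertex to the top of its $i$-string.

\begin{lemma}\label{lem:top}
If $T\in\ShST(\lambda,3)$ and $\varepsilon_2(T)=0$, then the first row of $T$ has no letter of value $3$, and $\mathsf e_2\mathsf e_1T$ is the highest-weight element.
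\end{lemma}

\begin{proof}
If the first row had a letter of value $3$, the subword of values $2,3$ would end with one, and its walk would end above the $x$-axis. So the letters of values $1,2$ form a straight shape containing the first row, and the first row of $\mathsf e_1T$ consists of $1$'s. The remaining rows form a straight shape with values $2,3$. Now apply Theorem \ref{thm:known}(a) to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
(i) By induction on the number of colors, there is a $\{2,\dots,n-1\}$-highest vertex $v_0$. Put $v_k=\mathsf e_kv_{k-1}$. We claim that $\varepsilon_j(v_k)=0$ for all $j\ne k+1$. This is clear for $j=k$, and follows from (D2) and induction for $|j-k|>1$. For $j=k-1$, we have $\varepsilon_k(v_{k-2})=0$, so Lemma \ref{lem:top} applies to $v_k=\mathsf e_k\mathsf e_{k-1}v_{k-2}$. Hence $v=v_{n-1}$ is a highest-weight element.

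Let $\lambda_n$ be $1$ if the $(n-1)$-string of $v$ is separated and $0$ otherwise, and put $\lambda_i=\lambda_{i+1}+\varphi_i(v)$. At the top of $\ShST(\nu,3)$,
\begin{equation}\label{eq:top}
\text{the $1$-string is separated}\iff\nu_2>0\iff\text{the $2$-string is not a point.}
\end{equation}
By downward induction, the $i$-string of $v$ is separated exactly when $\lambda_{i+1}>0$, and in that case $\lambda_i>\lambda_{i+1}$. So $\lambda$ is a strict partition, and $v$ has the same strings as the top of $\ShST(\lambda,n)$. Now apply Proposition \ref{prop:unique}.

(ii) Let $v$ be the highest-weight element. If one of its strings is collapsed, then \eqref{eq:top}, applied around the cycle, shows that all of them are points. This is excluded, so all are separated. Put $m_i=\ph_i(v)$. Then $G\cong\D(\sum m_i\Lambda_i)$ by Proposition \ref{prop:unique}, and the $m_i$ are invariants of $G$.
\end{proof}

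\section{Doubled crystal structure: other quivers}

A \defn{fork} is a pair of arrows $i\to k\leftarrow j$ with $i\ne j$. The colors $i,j$ may be adjacent. We first dispose of collapsed strings.

\begin{lemma}\label{lem:sep}
If $\Gamma$ has a fork and $G$ is a connected $\Gamma$-crystal with more than one vertex, then all strings of $G$ are separated.
\end{lemma}

\begin{proof}
Name the fork so that there is no arrow $i\to j$. By Theorem \ref{thm:known}(b), the tops of collapsed $i$-strings, the bottoms of collapsed $k$-strings and the tops of collapsed $j$-strings are all the same set. The operator $f_j$ preserves the first of these sets: use (D2) if $i,j$ are not adjacent, and Theorem \ref{thm:known}(b) if $j\to i$. But its image contains no top of a $j$-string. So every collapsed $j$-string is a point.

If $\lambda$ has one or two parts, the top of $\ShST(\lambda,3)$ lies on a collapsed string that is not a point. By self-duality there are such strings in both colors. So for each neighbor $l$ of $j$, every $\{j,l\}$-component is a point or some $K(p,q)$. Hence collapsed $l$-strings are points too, and the $l$-string of a vertex is a point exactly when its $j$-string is. As $\Gamma$ is connected, the strings through any vertex are all points or all separated. The first case is excluded, since $G$ has no isolated vertex.
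\end{proof}

\subsection{Switches}

In this subsection and the next, $G$ is a nonempty $\Gamma$-crystal whose strings are all separated. For an arrow $i\to k$, an unprimed edge $x\to f_kx$ is an \defn{$i$-switch} if $b_i(x)=1$ and $b_i(f_kx)=0$.

We will use one explicit computation. For $a\ge2$ and $0\le d\le c$,
\begin{equation}\label{eq:F}
F_2(3\,2^a\,3^c\,2'\,2^d)=
\begin{cases}
3\,2^{a-1}\,3^{c+1}\,2'\,2^d&\text{if }a>2,\\
3\,2\,3'\,3^c\,2^{d+1}&\text{if }a=2.
\end{cases}
\end{equation}
Indeed, the walk is at $(a-1,0)$ after $3\,2^a$, and no critical substring starts later. The last letter of $2^a$ starts one of type 3F if $a>2$, and one of type 2F if $a=2$. A tableau in $K(p,q)$ has $b_1=1$ exactly when it contains $2'$. So if its subword of values $2,3$ is the argument in \eqref{eq:F}, the $2$-rail below it contains a $1$-switch.

\begin{lemma}\label{lem:switch}
For distinct colors $i,k$, the map $\tau_i$ commutes with $\tau_k$ and preserves $b_k$. If $i,k$ are adjacent, then:
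\begin{itemize}
\item[(a)] If $b_i(x)=0$, passing from $x$ to $\tau_ix$ changes $(\eh_k,\ph_k)$ by $(0,1)$ or $(-1,0)$.
\end{itemize}
If moreover $i\to k$, then:
\begin{itemize}
\item[(b)] If $b_i(x)=0$ and $f_kx$ is defined, then $b_i(f_kx)=0$ and $f_k\tau_ix=\tau_if_kx$.
\item[(c)] An $i$-switch $x\to f_kx$ is the last edge of its rail, and $\ph_k(\tau_ix)=0$.
\item[(d)] Suppose $b_i(w)=0$, $\eh_k(w)>0$ and $\eh_k(\tau_iw)=0$. Then the $k$-rail of $w$ is a single edge ending at $w$, this edge is an $i$-switch, and $\ph_k(\tau_iw)=0$.
\item[(e)] If $h$ is $\{i,k\}$-highest, the $k$-rail starting at $\tau_ih$ has length $\ph_k(h)+1$ and ends in an $i$-switch. If $\ph_k(h)=0$, then $\varepsilon_i(f_k\tau_ih)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For nonadjacent colors the first assertion is (D2). In $K(p,q)$, Lemma \ref{lem:tail} shows that $\tau_1$ toggles the last letter in $\{1,2'\}$, that $\tau_2$ toggles the last letter in $\{2,3'\}$, and that these letters determine $b_1$ and $b_2$. This proves the first assertion. Parts (a) and (b) now follow from Theorem \ref{thm:known}(c) and (d).

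(c) If $f_k\tau_ix$ were defined, (b) would give $b_i(f_kx)=1$. So $\ph_k(\tau_ix)=0$, and (a) gives $\ph_k(x)\le1$.

(d) If $b_i(e_kw)=0$, then (b) gives an unprimed $k$-edge into $\tau_iw$, which is excluded. So $e_kw\to w$ is an $i$-switch, and $\ph_k(w)=0$ by (c). By (a), $\eh_k(w)=1$ and $\ph_k(\tau_iw)=0$.

(e) The length is given by (a). In $K(p,q)$, the subword of $\tau_1h$ of values $2,3$ is $3\,2^{q+2}\,2'$, so \eqref{eq:F} gives the switch. If $q=0$, the first row of $F_2\tau_1h$ ends in $2$, so $\varepsilon_1>0$ there.
\end{proof}

Thus for an arrow $i\to k$, the function $b_i$ never increases along a $k$-edge, and it can decrease only on the last edge of a rail.

\subsection{Forks}

\begin{lemma}\label{lem:fork}
Let $i\to k\leftarrow j$ be a fork.
\begin{itemize}
\item[(a)] If $x\to f_kx$ is an $i$-switch, then $b_j(x)=1$.
\item[(b)] If $h$ is $\{i,k\}$-highest, then $b_j(h)=1$ and $\varepsilon_i(\tau_jh)>0$.
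\end{itemize}
Consequently $i$ and $j$ are adjacent, and $G$ has no highest-weight element.
\end{lemma}

\begin{proof}
(a) Suppose $b_j(x)=0$. As $x$ is not the last vertex of its $k$-rail, $b_j$ vanishes on the whole rail. By Lemma \ref{lem:switch}(b), $\tau_j$ carries this rail into another $k$-rail, so $\eh_k(\tau_jx)\ge\eh_k(x)$. Lemma \ref{lem:switch}(a) then gives $\ph_k(\tau_jx)=\ph_k(x)+1=2$. But $\tau_j$ preserves $b_i$. So $\tau_jx\to\tau_jf_kx$ is an $i$-switch that is not the last edge of its rail, contrary to Lemma \ref{lem:switch}(c).

(b) The $k$-rail starting at $\tau_ih$ ends in an $i$-switch. By (a), $b_j=1$ at the upper end of that edge. Hence $b_j=1$ at $\tau_ih$, and so at $h$.

Let $w=\tau_jh$, and suppose that $\varepsilon_i(w)=0$. Since $b_j(w)=0$, the previous paragraph shows that $w$ is not $\{i,k\}$-highest. As $b_k(w)=0$, we must have $\eh_k(w)>0$. By Lemma \ref{lem:switch}(d), the $k$-rail of $w$ is a single edge $u\to w$, and it is a $j$-switch. By (a) with $i,j$ exchanged, $b_i(u)=1$. So this edge is an $i$-switch as well.

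Put $h'=\tau_iu$. Theorem \ref{thm:known}(c) gives $\varepsilon_i(u)\le1$, so $\varepsilon_i(h')=0$. Lemma \ref{lem:switch}(c) gives $\ph_k(h')=0$, and then Lemma \ref{lem:switch}(a) gives $\eh_k(h')=\eh_k(u)=0$. Also $b_k(h')=0$, so $h'$ is $\{i,k\}$-highest. By Lemma \ref{lem:switch}(e), $w=f_k\tau_ih'$ has $\varepsilon_i(w)>0$, a contradiction.

Finally, an $\{i,k\}$-highest vertex $h$ exists by (D1). If $i,j$ were not adjacent, (D2) would give $\varepsilon_i(\tau_jh)=0$. A highest-weight element would be $\{i,k\}$-highest with $b_j=0$. Both contradict (b).
\end{proof}

\begin{lemma}\label{lem:triangle}
If $\Gamma$ has arrows $j\to i\to k$ and $j\to k$, then every $\{i,k\}$-component is $K(0,0)$.
\end{lemma}

\begin{proof}
Let $h$ be the top of an $\{i,k\}$-component $K(p,q)$, and put $w=\tau_jh$. By Lemma \ref{lem:fork}(b), $b_i,b_j,b_k$ all vanish at $w$, and $\eh_i(w)>0$. Lemma \ref{lem:switch}(d) for the arrow $j\to i$ gives $\varepsilon_i(w)=1$ and $p=0$. So $p=0$ for every $\{i,k\}$-component.

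Suppose that $q>0$. Then Lemma \ref{lem:switch}(d) for $j\to k$ forces $\varepsilon_k(w)=0$. View $w$ as a tableau in its own $\{i,k\}$-component, and let $h'$ be the top of that component. The first row of $w$ has no letter of value $3$, by Lemma \ref{lem:top}. It has exactly one letter of value $2$, which is unprimed, since $\varepsilon_1=1$ and $b_1=0$. The first two rows end in the same column, so the second row ends in a letter of value $3$. The walk for the values $2,3$ must then return to the $x$-axis in its last step. This leaves only the tableaux with rows
\[w=1^{a+1}2\ /\ 2^a\,t\ /\ 3,\qquad a\ge2,\quad t\in\{3',3\}.\]
The subword of $\tau_1w$ of values $2,3$ is $3\,2^a\,t\,2'\,2$, and $b_j$ vanishes on the $2$-rail from $\tau_1w$ downward.

If $t=3$, this part of the rail contains an $i$-switch by \eqref{eq:F}. This contradicts Lemma \ref{lem:fork}(a).

If $t=3'$, then $F_2$ acts on $\tau_1w$ by rule 1F, replacing $2\,3'$ by $3'\,3$. So $b_j$ vanishes at
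\[y=\tau_1F_2\tau_1w=1^{a+1}2\ /\ 2^{a-1}\,3'\,3\ /\ 3.\]
The letters of values $1,2$ in $y$ have shape $(a+2,a-1)$, so $y$ is the middle vertex of a $1$-rail of length $2$. By Lemma \ref{lem:switch}(c) for $j\to i$, the function $b_j$ also vanishes at $E_1y=\tau_2F_2h'$. Hence it vanishes at $\tau_1F_2h'=F_2\tau_1h'$. But the $2$-rail starting at $\tau_1h'$ has length $a\ge2$ and ends in an $i$-switch. This again contradicts Lemma \ref{lem:fork}(a).
\end{proof}

\begin{example}\label{ex:cube}
The graph $K(0,0)$ has eight vertices. Its primed edges form two squares, with tops
\[h=111/22/3\qquad\text{and}\qquad F_1\tau_2h=F_2\tau_1h=112/23'/3.\]
Its unprimed edges are the two shown here and their partners on the lower rails.

Now take the cube $\{0,1\}^3$. Let $f_i'$ change the $i$-th coordinate from $0$ to $1$, and let $f_i$ change the other two coordinates from $(1,1)$ to $(0,0)$. In any two colors, in either order, this graph is $K(0,0)$; the third coordinate distinguishes the two squares. So the cube is a crystal for every orientation of the triangle.
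\end{example}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Existence follows from Theorems \ref{thm:known} and \ref{thm:affine} and Example \ref{ex:cube}. Conversely, let $G$ be a connected $\Gamma$-crystal with more than one vertex.

Suppose that $\Gamma$ has a fork. By Lemmas \ref{lem:sep} and \ref{lem:fork}, all strings are separated, the fork spans a transitive triangle, and $G$ has no highest-weight element. By Lemma \ref{lem:triangle}, there is a color whose rails all have length at most $1$. By self-duality, the longest $1$-rail and the longest $2$-rail of any $K(p,q)$ have equal length. So this bound spreads along $\Gamma$ to every color. By Lemma \ref{lem:switch}(a), $K(p,q)$ has rails of lengths $p+1$ and $q+1$. Hence all components in two adjacent colors are $K(0,0)$.

If $\Gamma$ is larger than the triangle, some color $l$ has three neighbors. Choose a vertex at which $b_i=0$ for all three neighbors $i$, and apply the three maps $\tau_i$. By Lemma \ref{lem:switch}(a), this raises $\ph_l-\eh_l$ by $3$. That is impossible, since $|\ph_l-\eh_l|\le1$ everywhere. So $\Gamma$ is the transitive triangle, and (iii) holds.

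Suppose next that two arrows of $\Gamma$ have the same source. By self-duality, reversing the edges of $G$ gives a crystal for the opposite quiver, which has a fork. So $\Gamma$ is again the transitive triangle. In the remaining case every color has at most one incoming and one outgoing arrow, and $\Gamma$ is an oriented path or cycle.
\end{proof}

\subsection{Other merge axioms}

The merge axioms of \cite{GL,GLP18} serve to specify the graphs $K(p,q)$. We now allow other graphs in their place.

\begin{definition}
A \defn{local model} is a family $M(p,q)$ $(p,q\ge0)$ of graphs in colors $1,2$ such that:
\begin{itemize}
\item[(M1)] All strings are separated, and $\tau_1,\tau_2$ commute and preserve $b_2,b_1$ respectively.
\item[(M2)] $M(p,q)$ has a unique highest-weight element, and a weight function with the same generating function as that of $K(p,q)$. An edge of color $i$ subtracts $\alpha_i$, and $\varphi_i-\varepsilon_i=\langle\mathrm{wt},\alpha_i\rangle$.
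\item[(M3)] $M(p,q)$ is self-dual.
\end{itemize}
\end{definition}

The family $K(p,q)$ is a local model, and so is the family obtained from it by exchanging the two colors and the two parameters.

\begin{theorem}\label{thm:D4}
Let $o$ be the central vertex of $D_4$, and choose a local model $M_a$ for each leaf $a$. Let $G$ be a graph whose $\{a,o\}$-components belong to $M_a$, with $a,o$ in the roles of $1,2$, and which satisfies (D2) for each pair of leaves. Then $G$ has no highest-weight element of weight $\rho$, that is, none with all $\varphi_i=1$.
\end{theorem}

\begin{proof}
We first record some properties of any local model. By \eqref{eq:P}, the vertices of $M(0,0)$, $M(0,1)$ and $M(1,0)$, counted by degree, have generating functions
\[R,\qquad R\cdot(1+z_2+z_1z_2),\qquad R\cdot(1+z_1+z_1z_2),\]
where $R=(1+z_1)(1+z_2)(1+z_1z_2)$. By (M1), imposing $b_i=0$ divides these by $1+z_i$. We read off the following.
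\begin{itemize}
\item[(1)] If $h$ is the top of $M(0,0)$, then $b_1(f_2\tau_1h)=0$. Indeed, of the two vertices of degree $z_1z_2$, one has $b_1=b_2=1$ and the other has $b_1=b_2=0$.
\item[(2)] $M(0,1)$ has four vertices of degree $z_1z_2$.
\item[(3)] $M(1,0)$ has exactly one vertex of degree $z_1^2z_2$ with $b_1=0$.
\item[(4)] Each of $M(0,1)$, $M(1,0)$ has in each color exactly one \emph{long} string, with rails of length $2$. By (M3), the value of $b_1$ on the middle rung of the long $2$-string and the value of $b_2$ on the middle rung of the long $1$-string add up to $1$.
\end{itemize}

Suppose $v$ is a highest-weight element of weight $\rho$. The proof of Proposition \ref{prop:unique}(a) applies to its component without change, so degrees are defined. In particular, $\varepsilon_i=0$ at any vertex whose degree does not involve $z_i$.

Let $a\ne c$ be leaves. The vertex $h=\tau_cv$ is the top of a copy of $M_a(0,1)$. Put $u=f_oh$, so that $b_c(u)=0$ by (1). The long $o$-string of this copy has top $\tau_ah$, and its middle rung starts at
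\[x=f_o\tau_a\tau_cv,\]
which is symmetric in $a$ and $c$. By (2), $x$ is one of the four distinct vertices $\tau_a\tau_oh$, $\tau_au$, $f_a\tau_oh$, $f_au$. The first is excluded because $b_o(x)=0$. On the other three, $(b_a,b_c)$ equals $(1,0)$, $(0,1)$, $(0,0)$ respectively. Which case occurs depends only on $M_a$. So $t_a=b_a(x)-b_c(x)$ does not depend on $c$, and $t_a=-t_c$. As there are three leaves, all $t_a$ vanish. Thus $x=f_au$ and $b_a(x)=0$. The long $a$-string has top $\tau_ou$, so (4) gives $b_o(f_a\tau_ou)=1$.

Next, $h'=\tau_cu$ has degree $z_c^2z_o$, and no vertex has degree $z_c^2$. So $h'$ is $\{a,o\}$-highest, and its weight shows that it is the top of a copy of $M_a(1,0)$. The long $a$-string there has top $\tau_oh'$. Its middle rung starts at $f_a\tau_oh'=\tau_cf_a\tau_ou$, where $b_o=1$. The long $o$-string has top $\tau_af_ah'=\tau_a\tau_cx$. By (4), the vertex
\[y=f_o\tau_a\tau_cx\]
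has $b_a(y)=0$. By (3), $y=f_a^2\tau_oh'$, and hence $b_c(y)=1$. But $y$ is symmetric in $a$ and $c$, so exchanging them gives $b_c(y)=0$. This is a contradiction.
\end{proof}

\end{document}
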